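\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\spt}{spt}
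\DeclareMathOperator{\Lip}{Lip}

\title[Multiphase volume preserving Brakke flow]{Existence of Brakke flow for multiphase volume preserving mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mean curvature flow, volume constraint, Brakke flow, $L^2$-flow}
\subjclass[2020]{Primary~53E10, Secondary~49Q20}

\begin{document}

\begin{abstract}
We construct a time global Brakke flow for the multiphase volume preserving mean curvature flow, in every dimension, for any number of phases and any surface tensions satisfying the triangle inequality. No convergence of energies is assumed, and Brakke's inequality holds with no error term. The main tool is a structure theorem for $L^2$-flows with discrete multiplicities, valid in every codimension: Brakke's equality holds almost everywhere, even when time is measured by a singular measure without atoms for which almost every time slice is rectifiable.
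\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $\Omega:=(\R/\mathbb{Z})^d$. Suppose that at each time $\Omega$ is divided into phases $U^1_t,\dots,U^N_t$, and that the interface $M^{ij}_t$ between $U^i_t$ and $U^j_t$ carries a surface tension $\sigma_{ij}>0$. We speak of the multiphase volume preserving mean curvature flow when the normal velocity satisfies
\begin{equation}\label{flow}
v=h+\frac{\lambda_i-\lambda_j}{\sigma_{ij}}\,\nu_{ij}\quad\text{on }M^{ij}_t
\end{equation}
and the surface tensions are in balance along the junctions. Here $h$ is the mean curvature vector and $\nu_{ij}$ is the unit normal pointing into $U^j_t$. The pressures $\lambda_i=\lambda_i(t)$ are the Lagrange multipliers of the constraints
\begin{equation}\label{vp}
\frac{d}{dt}\Le^d(U^i_t)=0,\qquad i=1,\dots,N.
\end{equation}
This is the gradient flow of the surface energy of a foam whose bubbles keep their volumes. Put $\mu_t:=\sum_{i<j}\sigma_{ij}\Ha^{d-1}\lfloor M^{ij}_t$. A classical solution satisfies
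\begin{equation}\label{local}
\frac{d}{dt}\int\phi\,d\mu_t=\int\phi_t+(\nabla\phi-\phi h)\cdot v\,d\mu_t
\end{equation}
for every test function $\phi$. Taking $\phi=1$ and using \eqref{vp}, we get $\frac{d}{dt}\mu_t(\Omega)=-\int|v|^2\,d\mu_t$. To continue a flow through singularities, Brakke \cite{brakke} required \eqref{local} as an inequality for $\phi\geq0$.

For two phases, classical solutions were studied by Gage \cite{gage}, Huisken \cite{huisken87} and Escher and Simonett \cite{escher}. Mugnai, Seis and Spadaro \cite{mss} obtained distributional solutions under the assumption that the energies of the approximations converge. Laux and Simon \cite{lauxsimon} treated several phases, and also the volume constraint, under the same kind of assumption. Takasao removed this assumption for two phases by the phase field method, first for $d=2,3$ \cite{takasao17} and then for all $d$ \cite{takasao23}. His solutions are $L^2$-flows in the sense of Mugnai and R\"oger \cite{mr}, a notion which does not contain Brakke's inequality. Chiesa and Takasao \cite{chiesa} proved that inequality up to an error of size $r^{d-1}\|\phi\|_\infty$ for $\phi$ supported in a ball of radius $r$. Poiatti \cite{poiatti} proved existence and weak-strong uniqueness for a varifold solution based on a global energy inequality.

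Next we recall what is known for several phases without the constraint. For equal surface tensions, Brakke flows were constructed by Kim and Tonegawa \cite{kt} and by Schulze and White \cite{sw}. Stuvard and Tonegawa \cite{st} showed that the phases are transported by such a flow. Recently Laux and Takasao \cite{lt} obtained a multiphase Brakke flow from a system of Allen--Cahn equations.

The constraint causes a difficulty which is pointed out in \cite{chiesa}. The approximate multipliers $\lambda^\e$ are bounded only in $L^2$, and \eqref{local} contains their product with the velocity. Both factors converge only weakly. What survives in the limit is that the mass grows no faster than $d\mu_t\,d\Lambda(t)$, where $\Lambda$ is the weak limit of $C|\lambda^\e|^2dt$. This measure may have an absolutely continuous part, a Cantor part and atoms.

Our main result is the time global existence of a solution of \eqref{flow} and \eqref{vp} which satisfies Brakke's inequality exactly (Theorem \ref{main}). To our knowledge no such result has been published, even for two phases. We do not try to prove compactness of $\lambda^\e$. We show instead that a flow with discrete multiplicities cannot gain or lose mass in a diffuse way: for any $L^2$-flow, the defect in \eqref{local} is singular with respect to $d\mu_t\,d\Lambda(t)$ if $\Lambda$ has no atoms and $\Lambda$-almost every slice is rectifiable (Theorem \ref{equality}). This disposes of the first two parts of $\Lambda$. An atom can do harm only if it is large enough to raise a multiplicity (Theorem \ref{improve}). This costs a definite amount of energy, so finitely many restarts suffice on each bounded time interval. Theorem \ref{improve} also applies to the solutions of \cite{takasao17} (Remark \ref{phasefield}). We do not prove uniqueness, and we do not exclude higher multiplicity.

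Several ingredients come from earlier work. The approximation is Ilmanen's elliptic regularization \cite{ilmanen}, with the volumes penalized as in \cite{takasao23}. Restarting also goes back to \cite{ilmanen}; see \cite{adms} for a recent use. The multiplier is estimated by the method of Bronsard and Stoth \cite{bs}. De Rosa \cite{derosa} derived integrality from Allard's strong constancy lemma \cite{allard86}, and we use this idea in a quantitative form. The decay of the excess at density points of the multiplicity follows ideas developed for a single varifold by Brakke \cite[Chapter 5]{brakke}, Menne \cite{menne}, and Brena, De Lellis and Franceschini \cite{bdf}. Those results do not apply here, since at the times charged by a singular $\Lambda$ the slice $\mu_t$ need not have a mean curvature.

Section 2 contains the definitions and the statements. In Section 3 we introduce the approximation and estimate its energy and its multipliers. Theorem \ref{equality} is proved in Section 4, and Theorems \ref{improve} and \ref{main} in Section 5.

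\section{Preliminaries and main results}

We refer to \cite{afp,simon} for the notions of geometric measure theory. Let $1\leq n<d$, and let $\omega_n$ be the volume of the unit ball of $\R^n$. We identify a plane with the orthogonal projection onto it, and an $n$-rectifiable Radon measure $\mu=\theta\Ha^n\lfloor M$ with its varifold. Writing $T=T_x\mu$, we say that $\mu$ has generalized mean curvature $h$ if
\begin{equation}\label{firstvar}
\int\dv_TX\,d\mu=-\int h\cdot X\,d\mu\qquad\text{for all }X\in C^1_c .
\end{equation}
Let $\cS\subset[0,\infty)$ contain $0$, be closed under addition, and have finitely many elements in each bounded interval. We call $\mu$ \emph{$\cS$-integral} if $\theta\in\cS$ a.e. For $\cS=\{0,1,2,\dots\}$ this is the usual integrality.

We use the following known theorems.
\begin{enumerate}
\item[(K1)] (Allard \cite[Theorem 42.7]{simon}) A sequence of rectifiable varifolds with $\theta\geq c>0$ and locally bounded masses and first variations has a subsequence converging to a rectifiable varifold.
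\item[(K2)] (Michael--Simon \cite[Theorem 18.6]{simon}) If $n\geq2$ and $\theta\geq c>0$, then $\|\phi\|_{L^{n/(n-1)}(\mu)}\leq C\int|T\nabla\phi|+|h||\phi|\,d\mu$ for $\phi\in C^1_c$. For $n=1$ we apply this to $\mu\times\Le^1$.
\item[(K3)] (Preiss \cite{preiss}) If $\lim_{r\to0}r^{-n}\mu(B_r(x))$ exists in $(0,\infty)$ for $\mu$-a.e.\ $x$, then $\mu$ is $n$-rectifiable.
\item[(K4)] (Itoh \cite{itoh}) Besicovitch's covering theorem holds for centered parabolic cylinders. Hence arbitrary Radon measures can be differentiated along them.
\end{enumerate}

\begin{definition}[$L^2$-flow, cf.\ \cite{mr}]\label{def}
Let $O$ be $\Omega$ or an open subset of $\R^d$, and let $d\mu=d\mu_tdt$ be a finite measure on $O\times(0,t_*)$. We call $\{\mu_t\}$ an $\cS$-integral $L^2$-flow with velocity $v$ if the following hold:
\begin{enumerate}
\item for a.e.\ $t$, $\mu_t$ is $\cS$-integral and has a generalized mean curvature $h$, and $h\in L^2(\mu)$;
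\item $v\in L^2(\mu)$, $v\perp T_x\mu_t$ $\mu$-a.e., and $\cR:=\partial_t\mu+\dv(v\mu)$ is a finite signed measure.
\end{enumerate}
A flow on $(0,\infty)$ is one which is a flow on every $(0,t_*)$. The \emph{defect} of the flow is the measure
\[
\cD:=\cR+(h\cdot v)\,\mu .
\]
\end{definition}

For an $L^2$-flow, $t\mapsto\mu_t(\phi)$ has bounded variation for $\phi\in C^1_c(O)$. We always take $\mu_t$ right continuous, also at $t=0$, and write $\mu_{t-}$ for the left limit. Then
\begin{equation}\label{balance}
\int\phi\,d\mu_t\Big|_{t=t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\phi_t+(\nabla\phi-\phi h)\cdot v\,d\mu_tdt+\int_{O\times(t_1,t_2]}\phi\,d\cD .
\end{equation}
So Brakke's inequality is the statement $\cD\leq0$. For a measure $\Lambda$ in time we set $d\mu^\Lambda:=d\mu_t\,d\Lambda(t)$.

By a partition $U=(U^1,\dots,U^N)$ we mean a decomposition into sets of locally finite perimeter, up to a null set. For a partition of $\Omega$ we put $M^{ij}:=\partial^*U^i\cap\partial^*U^j$ and
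\[
\mu^U:=\sum_{i<j}\sigma_{ij}\Ha^{d-1}\lfloor M^{ij}.
\]
We assume that $\sigma_{ii}=0$, that $\sigma_{ij}=\sigma_{ji}>0$ for $i\neq j$, and that $\sigma_{ij}\leq\sigma_{ik}+\sigma_{kj}$. In the first theorem $n=d-1$ and $\cS$ is the set of finite sums of surface tensions.

\begin{theorem}\label{main}
Let $d\geq2$, $N\geq2$, and let $U_0$ be a partition of $\Omega$ whose phases have positive volume. Assume the density upper bound
\begin{equation}\label{initial}
\mu^{U_0}(B_r(x))\leq D_0r^{d-1}\qquad\text{for }x\in\Omega,\ 0<r\leq1 .
\end{equation}
Then there exist measures $\{\mu_t\}_{t\geq0}$, partitions $\{U_t\}_{t\geq0}$ starting from $U_0$, and $\lambda\in L^2_{loc}([0,\infty);\R^N)$ with the following properties.
\begin{enumerate}
\item[(a)] $\{\mu_t\}$ is an $\cS$-integral $L^2$-flow with a velocity $v$, and $\mu_0=\mu^{U_0}$.
\item[(b)] $\psi_i(\cdot,t):=\chi_{U^i_t}$ belongs to $BV_{loc}(\Omega\times[0,\infty))\cap C^{\frac12}([0,\infty);L^1(\Omega))$, and
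\begin{enumerate}
\item[(b1)] $\mu^{U_t}\leq\mu_t$ and $\mu^{U_t}\leq\mu_{t-}$ for every $t>0$;
\item[(b2)] (Volume preserving property) $\Le^d(U^i_t)=\Le^d(U^i_0)$ for all $i$ and $t$;
\item[(b3)] (Transport of the phases) $\partial_t\psi_i+v\cdot\nabla\psi_i=0$ as measures.
\end{enumerate}
\item[(c)] $v=h+g$, where $g\,\mu_t=-\sum_i\lambda_i\nabla\psi_i(\cdot,t)$. That is, if $\theta$ is the density of $\mu_t$, then $g=\theta^{-1}(\lambda_i-\lambda_j)\nu_{ij}$ on $M^{ij}_t$, and $g=0$ away from the interfaces.
\item[(d)] $\mu_{t_2}(\Omega)+\int_{t_1}^{t_2}\!\int|v|^2\,d\mu_tdt\leq\mu_{t_1}(\Omega)$ for all $0\leq t_1<t_2$.
\item[(e)] (Brakke's inequality) For all $0\leq t_1<t_2$ and all nonnegative $\phi\in C^1(\Omega\times[0,\infty))$,
\[
\int\phi\,d\mu_t\Big|_{t=t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int\phi_t+(\nabla\phi-\phi h)\cdot v\,d\mu_tdt .
\]
\item[(f)] Every $\mu_t$ is $\cS$-integral, and $r^{1-d}\mu_t(B_r(x))$ is bounded for $r\leq1$, locally uniformly in $t\geq0$.
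\end{enumerate}
\end{theorem}

Where $\theta=\sigma_{ij}$, (c) is the law \eqref{flow}. The balance at the junctions is contained in $h\in L^2$. By (b), the interfaces cannot vanish suddenly, as they may for a general Brakke flow.

In the next two theorems $1\leq n<d$ and $\cS$ are arbitrary.

\begin{theorem}\label{equality}
Let $\{\mu_t\}$ be an $\cS$-integral $L^2$-flow. Let $\Lambda$ be a Radon measure in time without atoms, such that $\mu_t$ is $n$-rectifiable for $\Lambda$-a.e.\ $t$. Then $\cD$ is singular with respect to $\mu^\Lambda$. In particular $\cD$ is always singular with respect to $\mu$.
\end{theorem}

Discreteness is essential here: $\mu_t=e^t\Ha^n\lfloor\R^n$ has $v=h=0$ and $\cD=\mu$.

\begin{theorem}\label{improve}
Let $\{\mu_t\}$ be an $\cS$-integral $L^2$-flow on $\Omega\times(0,\infty)$ with $\mu_0(B_r(x))\leq D_0r^n$ for all $x$ and $r\leq1$. Assume that $h\perp T_x\mu_t$ and $|v-h|\leq\ell(t)$, where $\ell\in L^2_{loc}([0,\infty))$. Assume also that for some measure $\Lambda\geq0$ on $(0,\infty)$, finite on bounded sets,
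\begin{equation}\label{weak}
\partial_t(G\mu)+\dv(Gv\mu)\leq0,\qquad G(t):=e^{-\Lambda((0,t])}.
\end{equation}
Let $Z:=\{t>0:\mu_t\not\leq\mu_{t-}\}$. Then the following hold:
\begin{enumerate}
\item $\mu_t$ and $\mu_{t-}$ are $\cS$-integral for every $t>0$, and $\mu_t(B_r(x))\leq\Theta r^n$ for $t\leq t_*$ and $r\leq1$;
\item $\cD\leq0$ outside $\Omega\times Z$;
\item $\Lambda(\{t\})\geq c$ for $t\in Z\cap(0,t_*]$. In particular $Z\cap(0,t_*]$ is finite.
\end{enumerate}
The constants $\Theta,c>0$ depend only on $d$, $\cS$, $D_0$, $t_*$ and upper bounds for $\Lambda((0,t_*])$ and $\|\ell\|_{L^2(0,t_*)}$.
\end{theorem}

\begin{remark}\label{phasefield}
The phase field equation of \cite{takasao17} is
\[
\e\varphi_t=\e\Delta\varphi-W'(\varphi)/\e+\lambda^\e\sqrt{2W(\varphi)} .
\]
Its energy density $e_\e=\e|\nabla\varphi|^2/2+W(\varphi)/\e$ satisfies
\[
\partial_te_\e-\dv(\e\varphi_t\nabla\varphi)=-\e\varphi_t^2+\lambda^\e\sqrt{2W(\varphi)}\,\varphi_t\leq\tfrac12|\lambda^\e|^2e_\e .
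\]
Multiplying by $\exp(-\frac12\int_0^t|\lambda^\e|^2)$ and letting $\e\to0$ gives \eqref{weak}. The other hypotheses of Theorem \ref{improve} are proved in \cite{takasao17}. So the flow constructed there satisfies Brakke's inequality, with no error term, outside a locally finite set of times.
\end{remark}

\section{Energy estimates}

In this section $U_0$ is a partition of $\Omega$ with phases of positive volume, and $\cE_0\geq\mu^{U_0}(\Omega)$. We do not use \eqref{initial}. The constants depend only on $d$, $N$, $\sigma_{ij}$, $\cE_0$ and the volumes $\Le^d(U^i_0)$, and $\e>0$ is small in terms of these.

Consider partitions $U$ of $\Omega\times\R$ with $U_t=U_0$ for $t<0$, and write $\psi_i=\chi_{U^i}$. Let $J$ be the union of the interfaces, $(\nu_x,\nu_t)$ its unit normal, and $\sigma=\sigma_{ij}$ on $\partial^*U^i\cap\partial^*U^j$. Define
\[
\Phi(\nu):=\sqrt{|\nu_x|^2+\e^2\nu_t^2},\qquad m:=\sigma\,\Phi(\nu)\,\Ha^d\lfloor J,
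\]
\[
\cP(t):=\frac{1}{2\sqrt\e}\sum_{i<N}\big(\Le^d(U^i_t)-\Le^d(U^i_0)\big)^2,
\]
\[
I_\e(U):=\frac1{\e^2}\int_{\Omega\times[0,\infty)}e^{-t/\e^2}\,(dm+\cP\,dxdt).
\]
Put $\psi^{(j)}:=\sum_l\sigma_{lj}\psi_l$. By the triangle inequality $\Phi(D\psi^{(j)})\leq m$, with equality on $\partial^*U^j$. So $m$ is the least upper bound of the measures $\Phi(D\psi^{(j)})$. Hence $I_\e$ is lower semicontinuous in $L^1_{loc}$ and has a minimizer $U^\e$. Comparison with the constant partition gives $I_\e(U^\e)\leq\mu^{U_0}(\Omega)$.

For the minimizer we write $m^\e$ and $\psi^\e_i$, and we define on $\Omega\times(0,\infty)$
\[
\mu^\e:=\frac{\sigma|\nu_x|^2}{\Phi}\Ha^d\lfloor J,\qquad
\beta^\e:=\frac{\sigma\nu_t^2}{\Phi}\Ha^d\lfloor J,\qquad
\bj^\e:=-\frac{\sigma\nu_t\nu_x}{\Phi}\Ha^d\lfloor J .
\]
These are the approximate energy, dissipation and energy flux. By slicing, $d\mu^\e=d\mu^\e_tdt$. Set $\bn:=\nu_x/|\nu_x|$ and
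\[
\lambda^\e_i(t):=\e^{-\frac12}\big(\Le^d(U^i_0)-\Le^d(U^{\e,i}_t)\big)\quad(i<N),\qquad\lambda^\e_N:=0,
\]
taken right continuous. Note that $|\lambda^\e|\leq C\e^{-1/2}$. With square roots taken of the densities,
\begin{equation}\label{elem}
\begin{gathered}
m^\e=\mu^\e+\e^2\beta^\e,\qquad|\bj^\e|=\sqrt{\mu^\e\beta^\e},\\
|\nabla\psi^\e_i|\leq Cm^\e,\qquad|\partial_t\psi^\e_i|\leq C\sqrt{m^\e\beta^\e}.
\end{gathered}
\end{equation}

\begin{proposition}\label{EL}
For $X\in C^1_c(\Omega\times(0,\infty);\R^d)$ we have
\begin{equation}\label{space}
\begin{split}
\int(I-\bn\otimes\bn):\nabla X\,d\mu^\e&+\e^2\!\int\dv X\,d\beta^\e+\int(X+\e^2X_t)\cdot d\bj^\e\\
&=\sum_i\int\lambda^\e_i\psi^\e_i\dv X\,dxdt .
\end{split}
\end{equation}
The distribution $\cR^\e:=\partial_t\mu^\e+\dv\bj^\e$ is a measure, and there is $C_0\geq1$ with
\begin{equation}\label{time}
|\cR^\e+\beta^\e|\leq\tfrac12\beta^\e+C_0|\lambda^\e|^2\mu^\e .
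\end{equation}
Moreover there is $e_0\leq\mu^{U_0}(\Omega)$ such that
\begin{equation}\label{energy}
\mu^\e_t(\Omega)+\cP(t)+\beta^\e(\Omega\times(0,t])=e_0\qquad\text{for a.e. }t>0 .
\end{equation}
\end{proposition}

\begin{proof}
In the variables $(x,z)$ with $z=t/\e$, the measure $m^\e$ is $\e\sigma$ times the area of the stretched surface $\hat J$. Its normal is $\hat\nu=(\nu_x,\e\nu_t)/\Phi$. For a vector field $Y=(X,\phi)$ in these variables, the first variation of $\int e^{-z/\e}dm$ in the direction $e^{z/\e}Y$ is
\[
\int\dv_{\hat J}Y-\e^{-1}\hat\nu_z\,\hat\nu\cdot Y\,dm^\e .
\]
A direct computation gives $\e^{-1}\hat\nu_z\,(\hat\nu\cdot Y)\,m^\e=-X\cdot\bj^\e+\e\phi\beta^\e$ and
\begin{equation}\label{div}
\begin{split}
(\dv_{\hat J}Y)\,m^\e={}&(I-\bn\otimes\bn):\nabla X\,\mu^\e+\e^2\dv X\,\beta^\e+\e^2X_t\cdot\bj^\e\\
&+\e(\phi_t\mu^\e+\nabla\phi\cdot\bj^\e).
\end{split}
\end{equation}
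For $\phi=0$ the volumes of the slices vary smoothly, and we obtain \eqref{space}.

Next we deform by $(x,t)\mapsto(x,t+s\tau)$ with $\tau=e^{t/\e^2}\phi$. The surface term has the derivative $-\langle\cR^\e+\beta^\e,\phi\rangle$. Let $q_s(t)$ be the volume of the set in $\Omega\times\{t\}$ where the phase has changed. Then $\cP(t)$ changes by at most $p_s(t)q_s(t)$, where $p_s:=C(|\lambda^\e|+\e^{-1/2}q_s)$. Write $|\partial_t\psi|:=\sum_i|\partial_t\psi^\e_i|$. Slicing along the lines parallel to the $t$-axis gives
\[
\int e^{-t/\e^2}p_sq_s\,dt\leq(1+o(1))|s|\int|\phi|\sup_{|t'-t|\leq\|s\tau\|_\infty}p_s(t')\,d|\partial_t\psi| .
\]
If $|\partial_t\psi|(\Omega\times\{t\})=0$, the supremum tends to $C|\lambda^\e(t)|$ as $s\to0$. At the countably many other times it is at most $C\e^{-1/2}$. On these slices $\nu_x=0$ a.e., so $|\partial_t\psi|\leq C\e\beta^\e$ there. By minimality and \eqref{elem},
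\[
|\cR^\e+\beta^\e|\leq C|\lambda^\e|\sqrt{m^\e\beta^\e}+C\sqrt\e\,\beta^\e .
\]
Since $|\lambda^\e|^2m^\e\leq|\lambda^\e|^2\mu^\e+C\e\beta^\e$, \eqref{time} follows.

If $\phi$ depends only on $t$, a change of variable shows that the penalty term has the derivative $\int\phi'\cP\,dt$. This gives \eqref{energy} with some constant $e_0$. By \eqref{energy} and Fubini's theorem,
\[
I_\e(U^\e)\geq\frac1{\e^2}\int_0^\infty e^{-t/\e^2}(\mu^\e_t(\Omega)+\cP)\,dt+\int e^{-t/\e^2}d\beta^\e=e_0 .\qedhere
\]
\end{proof}

The part of $I_\e$ on $\{t=0\}$ bounds the initial jump of $\psi^\e_i$ in $L^1$ by $C\e$. Together with \eqref{elem} and \eqref{energy}, this gives
\begin{equation}\label{holder}
\|\psi^\e_i(\cdot,t)-\psi^\e_i(\cdot,t')\|_{L^1}\leq C(|t-t'|+\e^2)^{\frac12}\qquad\text{for }t,t'\in\R .
\end{equation}
Define $M^\e(s):=\e^{-1}\beta^\e(\Omega\times(s,s+\e))$. By \eqref{energy}, $\int_0^\infty M^\e\,ds\leq\cE_0$.

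\begin{proposition}\label{lambda}
For $s>0$ and $t\in[s,s+\e)$ we have $|\lambda^\e(t)|^2\leq C(1+M^\e(s))$.
\end{proposition}

\begin{proof}
Let $I=(s,s+\e)$ and $M=M^\e(s)$. By \eqref{energy}, $m^\e(\Omega\times I)\leq C\e$. Hence
\[
|\partial_t\psi^\e_i|(\Omega\times I)\leq C\e\sqrt M\leq C\sqrt\e,
\]
and $\lambda^\e$ oscillates by at most $C\sqrt{\e M}$ on $[s,s+\e)$. Choose $t'\in I$ such that $U^\e_{t'}$ has perimeter at most $C$ and $\cP(t')\leq\cE_0$. Then each phase has at least half of its initial volume.

The partitions with these bounds on the perimeter and the volumes form a compact set in $L^1$. For such a partition and a unit vector $l\in\R^{N-1}$, the function $\sum_{i<N}l_i\psi_i$ is not constant. So $\int\sum_{i<N}l_i\psi_i\dv X\,dx>1$ for some smooth $X$, and by compactness finitely many $X$ suffice. Thus there is $X$ with $\|X\|_{C^1}\leq C$ and
\[
\sum_i\lambda^\e_i(s)\int\psi^\e_i(\cdot,t')\dv X\,dx\geq|\lambda^\e(s)| .
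\]
Fix $0\leq\zeta\in C^1_c((0,1))$ with $\int\zeta=1$, and use $\e^{-1}\zeta((t-s)/\e)X(x)$ in \eqref{space}. The left side is at most $C(1+\sqrt M)$. The right side is at least $(1-C\sqrt\e)|\lambda^\e(s)|-C\sqrt M$.
\end{proof}

\begin{proposition}\label{curvature}
Let $\hat m^{\e,s}$ be the image of $\e^{-1}m^\e$ on $\Omega\times(0,1)$ under $z=(t-s)/\e$. Then $\hat m^{\e,s}$ is $d$-rectifiable with densities in $\{\sigma_{ij}\}$, and its mass is at most $C$. It has a generalized mean curvature $\hat h$ with
\[
\int|\hat h|^2\,d\hat m^{\e,s}\leq C(1+M^\e(s)).
\]
\end{proposition}

\begin{proof}
The first assertions are clear. By \eqref{div} and \eqref{space}, the first variation in the direction $(X,\phi)$ equals
\[
-\frac1\e\Big(\int X\cdot d\bj^\e+\sum_i\int\lambda^\e_iX\cdot d\nabla\psi^\e_i+\e\int\phi\,d\cR^\e\Big).
\]
By \eqref{elem} and \eqref{time}, $|\bj^\e|+\e|\cR^\e|\leq C\sqrt{m^\e\beta^\e}+Cm^\e$. The claim follows from Proposition \ref{lambda}.
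\end{proof}

\section{Brakke's equality for $L^2$-flow}

In this section we prove Theorem \ref{equality}. We write $x=(x',x'')\in\R^n\times\R^{d-n}$ and identify $\R^n$ with $\R^n\times\{0\}$. Balls in $\R^n$ are denoted by $B^n_r$. We begin with Allard's strong constancy lemma \cite{allard86}, and include its short proof.

\begin{lemma}\label{constancy}
Let $F_k\geq0$ be measures with bounded masses on a ball $B\subset\R^n$. Suppose that
\[
\Big|\int\nabla\zeta\,dF_k\Big|\leq\epsilon_k\|\nabla\zeta\|_\infty+L\|\zeta\|_\infty\qquad\text{for }\zeta\in C^1_c(B),
\]
where $\epsilon_k\to0$. Then a subsequence converges locally in total variation to $F\Le^n$ for some function $F$. If $L=0$, then $F$ is constant.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem $\nabla F_k=\dv A_k+B_k$, with measures such that $|A_k|(B)\to0$ and $|B_k|(B)$ is bounded. After multiplying by a cut-off function, we may assume that all of them have compact support. Then
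\[
F_k=\Delta^{-1}\dv\dv A_k+\Delta^{-1}\dv B_k .
\]
Along a subsequence the last term converges in $L^1_{loc}$ to some $F$, so $F_k\to F$ weakly. The weak $(1,1)$ Calder\'on--Zygmund inequality, applied to mollifications, shows that the density of the absolutely continuous part of $F_k$ tends to $F$ in measure. Since $F_k\geq0$, the lemmas of Fatou and Scheff\'e give convergence in total variation. If $L=0$, then $\nabla F=0$.
\end{proof}

For $\bh\in\R^d$ let $\mathcal G(\bh)$ be the set of $f\in C^2(B^n_2;\R^{d-n})$ with $\|f\|_{C^2}\leq1$ and
\begin{equation}\label{graph}
\sum_{i,j}\gamma^{ij}(\nabla f)\,\partial_i\partial_jf+(\bh'\cdot\nabla)f=\bh'' ,
\end{equation}
where $(\gamma^{ij})$ is the inverse of $(\delta_{ij}+\partial_if\cdot\partial_jf)$. This equation says that the mean curvature vector of the graph $\Gamma$ of $f$ is the normal component of $\bh$. For small $\bh$, the contraction principle gives an element of $\mathcal G(\bh)$ of norm $O(|\bh|)$.

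In the next two lemmas we consider sequences $\mu$, $\bh$ and $f\in\mathcal G(\bh)$, whose index we omit, with the following property:
\begin{enumerate}
\item[(H)] $\mu$ is $\cS$-integral and $\mu\to Q\Ha^n\lfloor\R^n$ in $B_2$, where $Q>0$. Moreover $\bh\to0$, $f\to0$ locally uniformly, and $b:=\int_{B_1}|h-\bh|^2d\mu\to0$.
\end{enumerate}
By the Schauder estimates, $\kappa:=|\bh|+\|f\|_{C^4(B^n_{3/2})}\to0$. So the nearest point projection $\Pi$ onto $\Gamma$ is smooth on $B_1$, and $\pi(x):=\Pi(x)'$ satisfies $\|\pi-x'\|_{C^2}\leq C\kappa$. Let $P$ be the tangent plane of $\Gamma$ at $\Pi(x)$, let $T=T_x\mu$, and put
\[
\xi:=x-\Pi(x),\qquad e:=|T-P|,\qquad a:=\int_{B_1}|\xi|^2d\mu .
\]
Then $a\to0$, $|\xi|\leq|x''-f(x')|$ and $x''-f(x')=\xi''+O(\kappa|\xi|)$.

We have $\nabla\Pi=(I-A_\xi)^{-1}P$, where $A_\xi$ is the shape operator of $\Gamma$ in the direction $\xi$. It satisfies $|A_\xi|\leq C\kappa|\xi|$ and $\operatorname{tr}A_\xi=\bh\cdot\xi$. Therefore
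\[
\dv_T\xi=\tfrac12e^2-\bh\cdot\xi+O(e|\xi|+|\xi|^2),
\]
and the Jacobians of $\Pi$ and $\pi$ along $T$ satisfy
\begin{equation}\label{jac}
J_T\Pi=1+O(|\bh||\xi|+|\xi|^2+e^2),\qquad J_T\pi=1+O(\kappa+e^2).
\end{equation}
Use $X=\zeta^2\xi$ in \eqref{firstvar}, with a cut-off function $\zeta$. Since $|T\xi|\leq e|\xi|$, we get
\begin{equation}\label{cacc}
\int_{B_{3/4}}e^2\,d\mu\leq C(a+b).
\end{equation}
This estimate needs only that $\kappa$ is small.

Fix a smooth function $\eta=\eta(x'')$ with $0\leq\eta\leq1$, $\eta=1$ for $|x''|\leq\frac18$ and $\eta=0$ for $|x''|\geq\frac14$. Note that $|\xi|\geq\frac1{16}$ for $|x''|\geq\frac18$. Let $\Psi\geq0$ be a $C^1$ function and $\zeta\in C^1_c(B^n_{1/2})$. Taking $X=\Psi\eta\,(\zeta\circ\pi)$ times a coordinate vector of $\R^n$ in \eqref{firstvar}, we obtain
\begin{equation}\label{push}
\begin{split}
\Big|\int\nabla\zeta\,d\pi_\#(\Psi\eta\mu)\Big|\leq{}&C\int\Psi\eta\,|\nabla\zeta\circ\pi|\,(\kappa+e)\,d\mu\\
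&+C\int|\zeta\circ\pi|\,\big(|T\nabla(\Psi\eta)|+\Psi\eta|h|\big)\,d\mu .
\end{split}
\end{equation}

The first lemma shows that the mass is determined up to a quadratic error.

\begin{lemma}\label{mass}
Assume (H). Then $Q\in\cS$. Let $\phi\in C^1_c(B^n_{1/4})$ and $\varphi:=\eta\,\phi\circ\pi$. For large indices,
\[
\Big|\int\varphi\,d\mu-Q\int_\Gamma\varphi\,d\Ha^n\Big|\leq C(a+b+|\bh|\sqrt a).
\]
\end{lemma}

\begin{proof}
On $B^n_{1/2}$ define
\[
F:=\pi_\#(\eta\mu),\qquad\cB:=\pi_\#\big((e^2+|\xi|^2+|h-\bh|^2)\,\mu\lfloor\{|x''|\leq\tfrac14\}\big).
\]
By \eqref{cacc} the mass of $\cB$ is at most $C(a+b)$. Let $\cN(y)$ be the sum of the densities of $\mu$ at the points with $\pi(x)=y$ and $|x''|\leq\frac18$. Then $\cN\in\cS$ a.e. The area formula and \eqref{jac} give
\begin{equation}\label{count}
|F-\cN\Le^n|\leq C(\kappa F+\cB),\qquad\cN\Le^n\leq2F .
\end{equation}
By \eqref{push}, for any ball $B\subset B^n_{1/2}$ and $\zeta\in C^1_c(B)$,
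\begin{equation}\label{grad}
\Big|\int\nabla\zeta\,dF\Big|\leq C\|\nabla\zeta\|_\infty\big(\kappa F(B)+\sqrt{F(B)\cB(B)}+\cB(B)\big).
\end{equation}
By Lemma \ref{constancy}, $F\to Q\Le^n$ locally in total variation. So $\cN\to Q$ in $L^1_{loc}$, and $Q\in\cS$.

Choose $\gamma\in(0,1)$ with $\cS\cap[Q-2\gamma,Q+2\gamma]=\{Q\}$. Call a radius $s$ \emph{regular at $y$} if $|F(B^n_s(y))/(\omega_ns^n)-Q|\leq\gamma$. We claim that there is $\epsilon>0$ with this property: if $\kappa\leq\epsilon$, $\cB(B^n_s(y))\leq\epsilon s^n$, and $s$ and $s/2$ are regular at $y$, then so is $s/4$. Otherwise take counterexamples with $\epsilon\to0$ and rescale them to the unit ball. By \eqref{grad} and Lemma \ref{constancy}, a subsequence converges locally in total variation to a constant. This constant lies in $\cS$ by \eqref{count}, and it is within $\gamma$ of $Q$. So it equals $Q$, which is a contradiction.

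For large indices and all $y\in B^n_{1/4}$, the radii $\frac18$ and $\frac1{16}$ are regular and $\cB(B^n_{1/8}(y))\leq\epsilon8^{-n}$. Let $A$ be the set of $y\in B^n_{1/4}$ such that $\cB(B^n_s(y))>\epsilon s^n$ for some dyadic $s\leq\frac18$. If $y\notin A$, all dyadic radii $s\leq\frac18$ are regular by the claim. Differentiating \eqref{count}, and taking $\epsilon$ small, we get $|\cN(y)-Q|\leq2\gamma$. Hence $\cN=Q$ a.e.\ outside $A$.

If $y\in A$, the largest such $s$ is still regular. So $(F+\Le^n)(B^n_s(y))\leq C\cB(B^n_s(y))$. Besicovitch's theorem gives $(F+\Le^n)(A)\leq C(a+b)$, and therefore
\[
\int_{B^n_{1/4}}|\cN-Q|\,dy\leq C(a+b).
\]
Finally, by the area formula for $\Pi$ and by \eqref{jac}, $\int\varphi\,d\mu$ differs from $\int_\Gamma\phi(x')\cN(x')\,d\Ha^n$ by at most $C(a+b+|\bh|\sqrt a)$.
\end{proof}

\begin{corollary}\label{compact}
Let $\mu_k\to\mu$, where $\mu_k$ is $\cS$-integral and $\int|h_k|^2d\mu_k$ is bounded. Then $\mu$ is $\cS$-integral and the varifolds converge.
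\end{corollary}

\begin{proof}
By (K1), $\mu$ is rectifiable and the varifolds converge. We may assume that $|h_k|^2\mu_k$ converges weakly. At $\mu$-a.e.\ point this limit has finite upper $n$-density, and $\mu$ has a tangent plane with some density $Q>0$. A diagonal sequence of blow-ups satisfies (H) with $\bh=0$ and $f=0$. So $Q\in\cS$.
\end{proof}

The second lemma improves the approximation when the sheets of $\mu$ are much closer to each other than to $\Gamma$.

\begin{lemma}\label{decay}
Assume (H). Let $E\to0$ and $\rho\to0$ be positive sequences with $a\leq CE$, $b=o(E)$ and $\rho=o(\sqrt E)$. Suppose that for every $\gamma>0$,
\begin{equation}\label{collapse}
\mu\big(\{x\in B_1:\mu(B_\rho(x))<(Q-\gamma)\omega_n\rho^n\}\big)\to0 .
\end{equation}
Then, along a subsequence, there are solutions $\tilde f$ of \eqref{graph} on $B^n_{1/4}$ with $\|\tilde f\|_{C^2}\to0$ and
\[
\int_{B_{1/4}}|x''-\tilde f(x')|^2\,d\mu=o(E).
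\]
\end{lemma}

\begin{proof}
Put $w:=\xi''/\sqrt E$. We have $|(\nabla\xi)T|\leq C(e+|\xi|)$. So by \eqref{cacc}, $w$ and its tangential gradient are bounded in $L^2(\mu\lfloor B_{3/4})$. Since $|w|\leq C/\sqrt E$, we also have
\[
\int_{B_1}|h||w|^2d\mu\leq C|\bh|+C\sqrt{b/E}\leq C .
\]
By (K2), $|w|^2$ is uniformly integrable on $B_{2/3}$.

Fix a component $w^l$ and set $\Psi:=2+\tanh w^l$. By \eqref{push} and Lemma \ref{constancy}, along a subsequence
\[
F:=\pi_\#(\eta\mu)\to Q\Le^n,\qquad F^\Psi:=\pi_\#(\Psi\eta\mu)\to Q\Psi_\infty\Le^n
\]
locally in total variation on $B^n_{1/2}$, for some function $\Psi_\infty$. Let $\rho':=(1+C\kappa)\rho$, so that $\pi(B_\rho(x))\subset B^n_{\rho'}(\pi(x))$. The averages of $F$ and $F^\Psi$ over $B^n_{\rho'}(y)$ tend to $Q$ and $Q\Psi_\infty(y)$ in $L^1_{loc}(dy)$. Hence they also converge locally in measure with respect to $F$.

Combine this with \eqref{collapse}. For $x$ outside a set of vanishing $\mu$-measure, the ball $B_\rho(x)$ carries all but $o(\rho^n)$ of the mass of $\eta\mu$ above $B^n_{\rho'}(\pi(x))$. On this ball $\Psi$ oscillates by at most $C\rho/\sqrt E\to0$. So $\Psi-\Psi_\infty\circ\pi\to0$ in measure. Since $w$ is bounded in $L^2$, there is $w_\infty\in L^2_{loc}(B^n_{1/2})$ with
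\begin{equation}\label{inmeasure}
w-w_\infty\circ\pi\to0\quad\text{in measure with respect to }\eta\mu,
\end{equation}
locally over $B^n_{1/2}$.

Next we show that $w_\infty$ is harmonic. Let $\zeta\in C^\infty_c(B^n_{1/2})$, $\varphi:=\eta\,\zeta\circ\pi$, $c\in\{0\}\times\R^{d-n}$ and $Y:=P^\perp c$. Then
\[
\dv_TY=-\bh\cdot Y+O(\kappa e+\kappa|\xi|),\qquad\nabla(c\cdot\xi)=Y+O(\kappa|\xi|).
\]
So \eqref{firstvar} with $X=\varphi Y$ gives $\int T\nabla\varphi\cdot\nabla(c\cdot\xi)\,d\mu=o(\sqrt E)$. Then \eqref{firstvar} with $X=(c\cdot\xi)\nabla\varphi$ gives
\[
\int(c\cdot\xi)\dv_T\nabla\varphi\,d\mu=o(\sqrt E).
\]
Here $\dv_T\nabla\varphi=\eta\,(\Delta\zeta)\circ\pi+O(\kappa+e+|\xi|)$. By \eqref{inmeasure} and the uniform integrability, $\int w_\infty\Delta\zeta\,dy=0$.

In particular $w_\infty$ is smooth, and \eqref{inmeasure} improves to
\[
\int_{B_{1/4}}|x''-f(x')-\sqrt E\,w_\infty(x')|^2d\mu=o(E).
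\]
Since $\kappa\to0$ and $\Delta w_\infty=0$, the function $f+\sqrt Ew_\infty$ solves \eqref{graph} up to an error $o(\sqrt E)$ in $C^{0,1/2}(\overline{B^n_{1/4}})$. The linearization of \eqref{graph} at this function tends to the Laplacian. The contraction principle for the Dirichlet problem gives a solution $\tilde f$ at distance $o(\sqrt E)$ from it in $C^{2,1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equality}]
It is enough to treat the two cases $\Lambda=\Le^1$ and $\Lambda\perp\Le^1$.

\emph{Step 1. Choice of a point.} For a point $(x_0,t_0)$ put
\[
C_r:=\overline{B_{3r}(x_0)}\times[t_0-r^2,t_0+r^2],\qquad\alpha=\alpha(r):=\Lambda([t_0-r^2,t_0+r^2]).
\]
By (K4) and the theorems of Egorov and Lusin, $\mu^\Lambda$-a.e.\ point has the following properties.
\begin{enumerate}
\item[(i)] There are $v_0,h_0\in\R^d$ and $c_\cR,c_\cD\in\R$ such that
\[
\int_{C_r}|v-v_0|^2+|h-h_0|^2d\mu+|\cR-c_\cR\mu^\Lambda|(C_r)+|\cD-c_\cD\mu^\Lambda|(C_r)
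\]
is $o(\mu^\Lambda(C_r))$. If $\Lambda\perp\Le^1$, then $v_0=h_0=0$.
\item[(ii)] $\alpha(r)\to0$, and $\alpha(r)\geq r^2$ for small $r$.
\item[(iii)] $\mu_{t_0}$ has a tangent plane at $x_0$ with a density $Q>0$. Moreover $x_0$ is a $\mu_{t_0}$-density point of a compact set $K$ on which $\mu_{t_0}(B_r(x))/(\omega_nr^n)$ converges uniformly to a continuous function.
\end{enumerate}
The number $c_\cD$ is the Radon--Nikodym derivative of $\cD$, so we have to show that $c_\cD=0$. We may assume that the tangent plane is $\R^n$.

Let $M(r)$ be the supremum of $r^{-n}\mu_t(\overline{B_{3r}(x_0)})$ over $|t-t_0|\leq r^2$. Then $\mu^\Lambda(C_r)\leq r^nM(r)\alpha(r)$. Using a cut-off function in \eqref{balance}, together with (i) and (iii), we get
\[
M(r)\leq C+Cr^{-n}|\cR|(C_{2r})+Cr^{-n-1}\int_{C_{2r}}|v|\,d\mu\leq C+C\sqrt{\alpha(2r)}\,M(2r).
\]
By iteration, $M(r)$ is bounded as $r\to0$.

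\emph{Step 2. Rescaling.} We change variables by
\[
(x,t)\mapsto\Big(\frac{x-x_0-(t-t_0)v_0}{r},\ \frac{t-t_0}{r^2}\Big),
\]
and call the new variables $(x,s)$. Let $\mu^r_s$, $\cR^r$, $\cD^r$ and $\mu^{\Lambda,r}$ be $r^{-n}$ times the images of $\mu_t$, $\cR$, $\cD$ and $\mu^\Lambda$, and let $d\mu^r=d\mu^r_sds$. Put
\[
h^r:=rh,\qquad v^r:=r(v-v_0),\qquad\bh:=rh_0,\qquad\bv:=rv_0 .
\]
Then $h^r$ is the mean curvature of $\mu^r_s$, the vector $v^r+\bv$ is normal, and
\[
\partial_s\mu^r+\dv(v^r\mu^r)=\cR^r,\qquad\cD^r=\cR^r+h^r\cdot(v^r+\bv)\,\mu^r .
\]
On $B_2\times[-1,1]$, Step 1 gives the following bounds for the total masses:
\begin{equation}\label{small}
\begin{gathered}
\int|v^r|^2+|h^r-\bh|^2d\mu^r+\|\cR^r-c_\cR\mu^{\Lambda,r}\|+\|\cD^r-c_\cD\mu^{\Lambda,r}\|=o(\alpha),\\
\|\mu^{\Lambda,r}\|+|\bh|^2\leq C\alpha .
\end{gathered}
\end{equation}
Hence, for $|s|\leq1$ and Lipschitz functions $\varphi$ with compact support in $B_2$,
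\begin{equation}\label{close}
|\mu^r_s(\varphi)-\mu^r_0(\varphi)|\leq C\alpha\|\varphi\|_\infty+\delta(r)\Lip\varphi,\qquad0<\delta(r)=o(\sqrt\alpha).
\end{equation}
In particular $\mu^r_s\to Q\Ha^n\lfloor\R^n$ in $B_2$, uniformly in $s$.

Let $\zeta$ be a fixed cut-off function in $B_2$, and let $\|f\|_{C^2}\leq1$ near the projection of $\spt\zeta$. Put $\varphi:=\zeta^2|x''-f(x')|^2$ and $A(s):=\mu^r_s(\varphi)$. Since $|\nabla\varphi|\leq C\sqrt\varphi$, \eqref{small} shows that the oscillation of $A$ on $[-1,1]$ is at most
\[
o(\sqrt\alpha)\sqrt{\sup A}+C\alpha\sup A+o(\alpha).
\]
Therefore, uniformly in $f$,
\begin{equation}\label{transfer}
\sup_{|s|\leq1}A(s)\leq2\inf_{|s|\leq1}A(s)+o(\alpha).
\end{equation}

\emph{Step 3. The sheets stay together.} Choose $\rho=\rho(r)$ with $\delta=o(\rho)$ and $\rho=o(\sqrt\alpha)$. We claim that $\mu^r_s$ satisfies \eqref{collapse}, uniformly in $|s|\leq1$.

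By \eqref{close}, $\mu^r_s(\varphi)-\mu^r_0(\varphi)\to0$ uniformly for $|\varphi|\leq1$ and $\Lip\varphi\leq C/\rho$. Let $K^r$ be the rescaled set $K$. By (iii), $\mu^r_0(B_2\setminus K^r)\to0$, and $\mu^r_0(B_\varrho(y))=(Q+o(1))\omega_n\varrho^n$ uniformly for $y\in K^r\cap B_2$ and $\varrho\leq1$.

Given $\gamma>0$, fix $\tau\in(0,\frac12)$ with $Q(1-2\tau)^n>Q-\gamma/2$. The $\mu^r_s$-measure of the points of $B_1$ at distance at least $\tau\rho$ from $K^r$ tends to $0$. Let $H$ be the set of the other points of $B_1$ at which $\mu^r_s(B_\rho(x))<(Q-\gamma)\omega_n\rho^n$. Take a maximal disjoint family of balls $B_\rho(x_1),\dots,B_\rho(x_L)$ centered in $H$. Let $\varphi_i$ be a cut-off function in $B_\rho(x_i)$ which equals $1$ on $B_{(1-\tau)\rho}(x_i)$. Then
\[
\mu^r_0(\varphi_i)-\mu^r_s(\varphi_i)\geq\gamma\omega_n\rho^n/4 .
\]
Testing with $\sum\varphi_i$ gives $L\rho^n\to0$. The balls $B_{2\rho}(x_i)$ cover $H$, so
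\[
\mu^r_s(H)\leq\mu^r_0\Big(\bigcup_iB_{3\rho}(x_i)\Big)+o(1)\leq CL\rho^n+o(1)\to0 .
\]

\emph{Step 4. Decay of the excess.} Define
\[
E(r):=\inf_{f\in\mathcal G(\bh)}\int_{B_2}|x''-f(x')|^2\,d\mu^r_0 .
\]
By (iii), $E(r)\to0$. We claim that
\begin{equation}\label{iterate}
E(r/16)=o\big(E(r)+\alpha(r)\big).
\end{equation}
It suffices to prove this along a subsequence of an arbitrary sequence $r\to0$. Put $E:=E(r)+\alpha(r)$, and choose $f\in\mathcal G(\bh)$ for which the integral above is at most $E$. These $f$ are uniformly Lipschitz and $\mu^r_0\to Q\Ha^n\lfloor\R^n$, so $f\to0$ locally uniformly.

By \eqref{small} we can choose $s$ such that $\mu^r_s$ is $\cS$-integral and $\int_{B_2}|h^r-\bh|^2d\mu^r_s=o(\alpha)$. Then $\mu^r_s$ satisfies (H) with $b=o(E)$, and $a\leq CE$ by \eqref{transfer}. By Step 3, Lemma \ref{decay} applies. Using \eqref{transfer} again, now for $\tilde f$, we get
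\[
\int_{B_{1/8}}|x''-\tilde f(x')|^2d\mu^r_0=o(E).
\]
Since $16\tilde f(\cdot/16)\in\mathcal G(\bh/16)$, this proves \eqref{iterate}.

Let $r_j:=16^{-j}$, $L:=16^3$ and $A_j:=\max_{j_0\leq i\leq j}L^i\alpha(r_i)$, with $j_0$ large. By (ii), $A_j\to\infty$. By \eqref{iterate}, the numbers $y_j:=L^jE(r_j)/A_j$ satisfy $y_{j+1}=o(y_j+1)$, so $y_j\to0$. There are infinitely many $j$ with $A_{j+1}=L^{j+1}\alpha(r_{j+1})$. Along the corresponding radii $r=r_j$,
\begin{equation}\label{scales}
E(r)=o(\alpha(r)),\qquad\alpha(r)\leq L\,\alpha(r/16).
\end{equation}

\emph{Step 5. Conclusion.} Along these radii choose $f\in\mathcal G(\bh)$ with excess $o(\alpha)$. As before, $f\to0$ locally uniformly. By \eqref{transfer}, \eqref{cacc} and \eqref{small},
\begin{equation}\label{tilt}
\sup_{|s|\leq1}\int_{B_1}|\xi|^2d\mu^r_s+\int_{-1}^1\int_{B_{3/4}}e^2\,d\mu^r_sds=o(\alpha).
\end{equation}
Fix $0\leq\phi\in C^1_c(B^n_{1/4})$ with $\phi\not\equiv0$, and let $\varphi:=\eta\,\phi\circ\pi$. Choose $s_1\in(-1,-\frac12)$ and $s_2\in(\frac12,1)$ at which (H) holds with $b=o(\alpha)$. The graph $\Gamma$ is the same at both times, so Lemma \ref{mass} gives
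\[
\mu^r_{s_2}(\varphi)-\mu^r_{s_1}(\varphi)=o(\alpha).
\]

On the other hand, $Tv^r=-T\bv$, and \eqref{firstvar} gives $-\int\nabla\varphi\cdot T\bv\,d\mu^r_s=\int\varphi\,h^r\cdot\bv\,d\mu^r_s$. So, with integrals over $B_1\times(s_1,s_2]$,
\[
\mu^r_{s_2}(\varphi)-\mu^r_{s_1}(\varphi)=\int\varphi\,d\cD^r+\int(T^\perp\nabla\varphi-\varphi h^r)\cdot v^r\,d\mu^r .
\]
The gradient of $\phi\circ\pi$ lies in $P$, so $|T^\perp\nabla\varphi|\leq C(e+|\xi|)$. By \eqref{small} and \eqref{tilt}, the last integral is $o(\alpha)$. Hence
\[
c_\cD\int\varphi\,d\mu^{\Lambda,r}=o(\alpha).
\]
By \eqref{close}, $\mu^r_s(\varphi)\geq c>0$ for all $|s|\leq1$. So this integral is at least $c\,\alpha(r/16)$, which is at least $c\,\alpha(r)/L$ by \eqref{scales}. Therefore $c_\cD=0$.
\end{proof}

\section{Existence of Brakke flow}

\begin{proof}[Proof of Theorem \ref{improve}]
We regard the measures as periodic measures on $\R^d$.

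\emph{Step 1. Monotonicity formula.} The left side of \eqref{weak} is the measure $G\,\cR+\mu_{t-}\,dG(t)$. By Theorem \ref{equality}, the absolutely continuous part of $\cR$ with respect to $\mu$ is $-(h\cdot v)\mu$. Treating the absolutely continuous and the singular parts separately, we can improve \eqref{weak} to
\[
\partial_t(G\mu)+\dv(Gv\mu)\leq-G\,(h\cdot v)\,\mu .
\]
Let $\rho=\rho_{y,s}(x,t):=(4\pi(s-t))^{-n/2}e^{-|x-y|^2/4(s-t)}$ and $q:=T^\perp\nabla\rho/\rho$. Huisken's identity $\rho_t+\dv_T\nabla\rho+\rho|q|^2=0$ (see \cite{huisken90}) and \eqref{firstvar} give
\[
\int\rho_t+(\nabla\rho-\rho h)\cdot v\,d\mu_t=-\int\rho\,(h-q)\cdot(v-q)\,d\mu_t\leq\frac{\ell^2}4\int\rho\,d\mu_t .
\]
Hence
\begin{equation}\label{mono}
t\mapsto\exp\Big(-\Lambda((0,t])-\frac14\int_0^t\ell^2\Big)\int\rho_{y,s}\,d\mu_t\quad\text{is nonincreasing on }[0,s).
\end{equation}
At $t=0$ the integral is at most $CD_0(1+s)^{d}$. Choosing $s=t+r^2$ gives the density bound in (1). In particular $\mu_t$ and $\mu_{t-}$ are absolutely continuous with respect to $\Ha^n$.

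\emph{Step 2. All time slices are $\cS$-integral.} Fix $t_0>0$. By \eqref{mono}, the limit
\[
\vartheta(x):=\lim_{t\uparrow t_0}\int\rho_{x,t_0}\,d\mu_t
\]
exists and is finite. Let $\theta_*$ be the least positive element of $\cS$, and let $x\in\spt\mu_{t_0-}$. There are $t_k\uparrow t_0$ and $x_k\to x$ such that $\mu_{t_k}$ has a tangent plane at $x_k$ with density at least $\theta_*$. Apply \eqref{mono} with $(y,s)=(x_k,t_k+r^2)$, and let $r\to0$ and then $k\to\infty$. This gives $\vartheta(x)\geq\theta_*$.

Put $\varsigma:=|\cR|+(|v|^2+|h|^2)\mu$. Let $\varsigma_j$ be the projection to $\Omega$ of its restriction to $\{0<|t-t_0|<1/j\}$. The set where $\varsigma_j$ has upper $n$-density greater than $\epsilon$ has $\Ha^n$-measure at most $C\varsigma_j(\Omega)/\epsilon$, which tends to $0$ as $j\to\infty$. So for $\Ha^n$-a.e.\ $x$ and every $L$,
\begin{equation}\label{static}
r^{-n}\varsigma\big(B_{Lr}(x)\times\{0<|t-t_0|\leq r^2\}\big)\to0 .
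\end{equation}
At such $x$, by \eqref{balance}, the blow-ups at scale $r$ of $\mu_t$ with $t\in[t_0-r^2,t_0)$ have the same limits as those of $\mu_{t_0-}$. The same holds for $t\in(t_0,t_0+r^2]$ and $\mu_{t_0}$. Since the density bound controls the tails of the Gaussian,
\[
\lim_{r\to0}(4\pi r^2)^{-\frac n2}\int e^{-|y-x|^2/4r^2}\,d\mu_{t_0-}(y)=\vartheta(x).
\]
By Karamata's Tauberian theorem \cite[XIII.5]{feller}, $\mu_{t_0-}(B_r(x))/(\omega_nr^n)\to\vartheta(x)$. By (K3), $\mu_{t_0-}$ is rectifiable. From \eqref{weak} we have
\begin{equation}\label{jump}
\mu_{t_0}\leq e^{\Lambda(\{t_0\})}\mu_{t_0-},
\end{equation}
so $\mu_{t_0}$ is rectifiable as well.

Let $x$ satisfy \eqref{static}, and let $\mu_{t_0-}$ or $\mu_{t_0}$ have a tangent plane at $x$ with density $Q>0$. We can choose times $t$ on the corresponding side of $t_0$ such that the blow-ups of $\mu_t$ satisfy (H) with $\bh=0$ and $f=0$. By Lemma \ref{mass}, $Q\in\cS$. This completes the proof of (1).

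\emph{Step 3. The positive part of the defect.} Let $\Lambda'$ be the nonatomic part of $\Lambda$. Away from the times which are atoms of $\Lambda$, \eqref{weak} gives $\cR\leq\mu^{\Lambda'}$. Since $\cD$ is the singular part of $\cR$ with respect to $\mu$, we have $\cD^+\leq\mu^{\Lambda'}$ there. But by Step 2 and Theorem \ref{equality}, $\cD$ is singular with respect to $\mu^{\Lambda'}$. So $\cD^+$ is concentrated on the countably many slices given by the atoms. On a slice $\Omega\times\{t\}$ we have $\cD=\mu_t-\mu_{t-}$. This proves (2).

Let $t\in Z\cap(0,t_*]$. By \eqref{jump}, on a set of positive measure the densities $\theta_-$ of $\mu_{t-}$ and $\theta_+$ of $\mu_t$ satisfy
\[
0<\theta_-<\theta_+\leq e^{\Lambda(\{t\})}\theta_- .
\]
Both belong to the finite set $\cS\cap[0,\Theta/\omega_n]$. This proves (3).
\end{proof}

From now on $n=d-1$, and we use the notation of Section 3.

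\begin{proposition}\label{relaxed}
Let $U_0$ and $\cE_0$ be as in Section 3. Then there exist $\{\mu_t\}$, $\{U_t\}$ and $\lambda$ satisfying (a)--(d) of Theorem \ref{main}, and a measure $\Lambda$ on $(0,\infty)$ satisfying \eqref{weak} and
\begin{equation}\label{Lambda}
|\lambda|^2dt\leq\Lambda\leq C_1\Big(dt-\frac{d}{dt}\mu_t(\Omega)\Big)\quad\text{as measures.}
\end{equation}
The constant $C_1$ depends only on $d$, $N$, $\sigma_{ij}$, $\cE_0$ and the volumes of the phases.
\end{proposition}

\begin{proof}
\emph{Step 1. Compactness.} By Propositions \ref{EL} and \ref{lambda}, the measures $m^\e$, $\beta^\e$, $\bj^\e$, $\cR^\e$ and $|\lambda^\e|^2dt$ are bounded on bounded time intervals. So along a subsequence, $\psi^\e_i\to\psi_i$ in $L^1_{loc}$, $\lambda^\e\to\lambda$ weakly in $L^2_{loc}$, and weakly as measures
\[
\mu^\e,\,m^\e\to\mu=\mu_tdt,\qquad\beta^\e\to\beta,\qquad\bj^\e\to v\mu,\qquad C_0|\lambda^\e|^2dt\to\Lambda .
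\]
Here $|v|^2\mu\leq\beta$ by \eqref{elem}, and $\cR=\partial_t\mu+\dv(v\mu)$ is a measure. We may assume that $|\cR^\e|$ converges to a measure $\bar\cR$.

Since $\cP=\frac12\sqrt\e|\lambda^\e|^2\to0$ in $L^1_{loc}$, \eqref{energy} gives
\[
\frac{d}{dt}\mu_t(\Omega)=-\beta(\Omega\times dt),\qquad\mu_0(\Omega)\leq\mu^{U_0}(\Omega).
\]
This yields (d), and with Proposition \ref{lambda} it yields \eqref{Lambda}. By \eqref{holder}, $\psi_i$ is $\frac12$-H\"older continuous in $L^1$ and attains the initial data. The bound $\cP\leq\cE_0$ gives (b2).

From $|\nabla\psi^{(j)}|\leq m^\e$ for the minimizers we get $\mu^{U_t}\leq\mu_t$ for a.e.\ $t$. By lower semicontinuity this extends to (b1), and to $\mu^{U_0}\leq\mu_0$. Hence $\mu_0=\mu^{U_0}$.

Let $G^\e(t):=\exp(-C_0\int_0^t|\lambda^\e|^2)$. By \eqref{time}, $\partial_t(G^\e\mu^\e)+\dv(G^\e\bj^\e)\leq0$. Along a subsequence $G^\e$ converges boundedly and a.e.\ to a positive multiple of $G$. By \eqref{elem} we can pass to the limit, and we obtain \eqref{weak}.

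\emph{Step 2. Integrality and the law of motion.} Let $s>0$ satisfy $\bar\cR(\Omega\times\{s\})=0$. Then the oscillation of $\mu^\e_t$ for $t$ near $s$ is small in the weak topology, so $\hat m^{\e,s}\to\mu_s\times\Le^1$ on $\Omega\times(0,1)$. By Fatou's lemma, $\liminf M^\e(s)<\infty$ for a.e.\ $s$. Along any subsequence on which $M^\e(s)$ is bounded, Proposition \ref{curvature} and Corollary \ref{compact} apply. So $\mu_s\times\Le^1$ is $\cS$-integral and the varifolds converge. The tangent planes of $\mu_s\times\Le^1$ contain the $z$-axis. Hence $\mu_s$ has a tangent plane with density in $\cS$ at a.e.\ point, and it is $\cS$-integral.

By Chebyshev's inequality, $\Le^1(\{M^\e>L\})\leq\cE_0/L$. So the varifolds converge in measure with respect to $s$. Integrating in $s$, we get
\begin{equation}\label{varconv}
\int\varphi(x,t,I-\bn\otimes\bn)\,d\mu^\e\to\int\varphi(x,t,T_x\mu_t)\,d\mu
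\end{equation}
for continuous $\varphi$ with compact support. Since $\bj^\e$ is parallel to $\bn$, \eqref{elem} and \eqref{varconv} give
\[
\Big|\int Y\cdot v\,d\mu\Big|^2\leq\cE_0\int|(T_x\mu_t)^\perp Y|^2d\mu
\]
for continuous $Y$ with compact support. Hence $v$ is normal.

Now let $\e\to0$ in \eqref{space}. On the right side, $\int\psi^\e_i\dv X\,dx$ converges strongly in $L^2(dt)$. We obtain
\[
\int\dv_TX+X\cdot v\,d\mu=\sum_i\int\lambda_i\psi_i\dv X\,dxdt=\int X\cdot g\,d\mu .
\]
By (b1), $|g|\leq C|\lambda|$. So $\mu_t$ has the generalized mean curvature $h=v-g\in L^2$. This proves (a) and (c).

\emph{Step 3. Transport of the phases.} We argue as in \cite{mr,st}. By \eqref{elem}, the space-time derivative $D\psi_i$ is absolutely continuous with respect to $\mu$. So the derivative $p$ of $\mu$ with respect to $|D\psi_i|$ is positive and finite $|D\psi_i|$-a.e.

Blow up isotropically in $\R^{d+1}$ at a typical point of the reduced boundary of $\{\psi_i=1\}$, normalizing by $r^{-d}$. The measure $(v,1)\mu$ converges to the constant vector $p\,(v,1)$ times the area of the tangent hyperplane. Its space-time divergence is $\cR$, and $|\cR|(B_r)=O(r^d)$ at a typical point. So the limit is divergence free, which means that $(v,1)$ is tangent to the hyperplane. This is (b3).
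\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\cE_0:=\mu^{U_0}(\Omega)$. Call a flow \emph{admissible} if it starts from $U_0$ and satisfies (a)--(d), \eqref{weak} and \eqref{Lambda}, with the constant $C_1$ of Proposition \ref{relaxed}. That proposition gives an admissible flow.

For any admissible flow, $v$ and $g$ are normal, so $h$ is normal. Moreover $|v-h|\leq C|\lambda|$ and
\[
\int_0^{t_*}|\lambda|^2dt\leq\Lambda((0,t_*])\leq C_1(t_*+\cE_0).
\]
By \eqref{initial}, Theorem \ref{improve} applies, with constants $\Theta(t_*)$ and $c(t_*)$ which are the same for all admissible flows.

If the set $Z$ of the flow is empty, we stop. Otherwise it has a least element $t_1>0$. The partition $U_{t_1}$ has the same volumes as $U_0$, and $\mu^{U_{t_1}}(\Omega)\leq\cE_0$. We keep the flow on $[0,t_1)$ and continue it from time $t_1$ by the flow which Proposition \ref{relaxed} gives for $U_{t_1}$. We join the two measures $\Lambda$, with no atom at $t_1$.

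By (b1), $\mu^{U_{t_1}}\leq\mu_{t_1-}$, so the new flow can only lose mass at $t_1$. Hence it is admissible, and its set $Z$ does not meet $(0,t_1]$. Suppose that $t_1\leq t_*$. For the old flow, (b1), \eqref{Lambda} and Theorem \ref{improve} (3) give
\[
\mu^{U_{t_1}}(\Omega)\leq\mu_{t_1}(\Omega)\leq\mu_{t_1-}(\Omega)-\frac{c(t_*)}{C_1}.
\]
So the new flow loses at least $c(t_*)/C_1$ of its total mass at time $t_1$.

We repeat this construction and obtain times $t_1<t_2<\cdots$. By (d), at most $C_1\cE_0/c(t_*)$ of them lie in $(0,t_*]$. So the process either stops or $t_k\to\infty$. In both cases it defines an admissible flow on $[0,\infty)$ with $Z=\emptyset$. By Theorem \ref{improve}, this flow satisfies (f) and $\cD\leq0$. By \eqref{balance}, the latter is (e).
\end{proof}

\end{document}
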